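\documentclass{amsart}
\usepackage{amssymb}
\def\bZ{\mathbb Z}
\def\bQ{\mathbb Q}
\def\bC{\mathbb C}
\def\bF{\mathbb F}
\def\bL{\mathbb L}
\def\bV{\mathbb V}
\def\bK{\mathbf K}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\cX{\mathcal X}
\def\cZ{\mathcal Z}
\def\la{\langle}
\def\rg{\rangle}
\def\ra{\rightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ig}{Ig}
\DeclareMathOperator{\res}{res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
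\numberwithin{equation}{section}

\begin{document}
\title[Independence of Heegner classes]{Independence of $p$-adic Heegner classes attached to newforms of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium and Poonen used the differential modular form $f^{\sharp}$ dual to a newform $f$ of weight $2$ to prove finiteness theorems for Heegner points. We establish the counterpart of this application in every weight. Fix a newform $f$, a prime $p$ not dividing its level, and an integer $n$. We show that any $n$ Heegner cycles, classical or generalized, have linearly independent $p$-adic \'etale Abel--Jacobi images in the $f$-component, provided that their discriminants are large and no two of them are linked by an isogeny of small degree. There is no condition on the conductors, on the splitting of $p$, or on the slope of $f$. In particular all but finitely many Heegner classes are non-zero.
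\end{abstract}
\maketitle

\section{Introduction and main results}

Starting from the $\delta$-characters of \cite{char}, Buium \cite{eigen} associated with a newform $f$ of weight $2$ a differential modular form $f^{\sharp}$. It is obtained by applying a polynomial in Frobenius to the abelian integral of $f$. Its main arithmetic use is in the work of Buium and Poonen \cite{BP2}, who deduced that a finite rank subgroup of an elliptic curve contains only finitely many modular images of canonical lifts. In \cite{modp} the construction was carried over to newforms mod $p$ of higher weight, by lifting them to weight $2$. This leaves open what becomes of the application when the weight is larger than $2$. Heegner points are then replaced by Heegner cycles, and the Mordell--Weil group by Galois cohomology. The $p$-adic Abel--Jacobi map between the two is conjectured to be injective \cite{Nek00}, but this is unknown. So heights and complex periods give no information on the cohomology classes, and it is these classes that enter Kolyvagin's method \cite{Nek92}.

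Our purpose is to prove an independence theorem for these classes. Let $N>4$, let $p\nmid N$ be any prime, and let $f=\sum a_nq^n$ be a newform of weight $k=r+2\geq 2$, character $\epsilon$, and level dividing $N$. Fix $\overline{\bQ}\subset\overline{\bQ}_p\subset\bC_p$, and a finite extension $L$ of $\bQ_p$ containing the $a_n$ and all quadratic extensions of $\bQ_p$. Let $Y=Y_1(N)$, let $E_x$ be the elliptic curve at $x\in Y$, and let $\bL$ be the local system with fibers $\bL_x=\Sym^rH^1_{et}(E_x,L)$. Let $V_f$ be the two-dimensional quotient of $H^1_{par}(Y_{\overline{\bQ}},\bL)(1)$ cut out by $f$. The Gysin sequence at a point $x$ gives an extension of Galois modules
\begin{equation}\label{gysin}
0\ra V_f\ra \cE(x)\ra \bL_x\ra 0 .
\end{equation}
(For $r=0$ one uses the divisor $(x)-(\infty)$.) When $x$ is a CM point, of discriminant $D_x$, one pulls (\ref{gysin}) back in one of the following two ways. Below, $K'$ runs through sufficiently large number fields.

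\medskip
(A) Let $r$ be even. An endomorphism $v_x$ of $E_x$ with $v_x^2=D_x$ gives an element of $\Sym^2H^1_{et}(E_x,L)(1)$. Its power $v_x^{r/2}$ yields a class
$$\kappa(x)\in \varinjlim_{K'} H^1(K',V_f(r/2)),$$
well defined up to sign. Up to a non-zero factor, this is the Abel--Jacobi image of the Heegner cycle at $x$ \cite{Schoen,Nek92}. The target is the same for all CM fields.

(B) Let $r$ be arbitrary. Let $A$ be a CM elliptic curve over $\overline{\bQ}$, and let $u\neq0$ in $\Sym^rH^1_{et}(A,L)$ be an eigenvector for all endomorphisms of $A$. For an isogeny $\varphi:E_x\ra A$ the vector $\varphi^*u$ yields a class
$$\kappa(x)\in \varinjlim_{K'} H^1(K',V_f\otimes (Lu)^{\vee}),$$
which is independent of $\varphi$ up to $L^{\times}$. These are the components of the Abel--Jacobi image of the generalized Heegner cycle of \cite{BDP}.
\medskip

Following \cite{PT}, we call CM points $x_1,\dots,x_n$ {\it $C$-independent} if $|D_{x_i}|>C$ for all $i$, and there is no isogeny $E_{x_i}\ra E_{x_{i'}}$ of degree $\leq C$ for $i\neq i'$. Here is our main result.

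\begin{theorem}\label{main}
For every $n\geq 1$ there is a constant $C=C(f,N,L,n)$ with the following property. If $x_1,\dots,x_n$ are $C$-independent CM points, then $\kappa(x_1),\dots,\kappa(x_n)$ are linearly independent over $L$. This holds in case {\rm (A)}, and in case {\rm (B)} for every pair $(A,u)$ with $A$ isogenous to the $E_{x_i}$.
\end{theorem}

Small isogenies have to be excluded, since the Hecke operators produce relations.

\begin{corollary}\label{finite}
Let $k$ be even and consider the classes {\rm (A)}.

1) An $L$-subspace of dimension $d$ contains $\kappa(x)$ for at most $C'$ CM points $x$, where $C'$ depends only on $f,N,L,d$. In particular $\kappa(x)\neq 0$ for all but finitely many CM points.

2) There is $c>0$ such that, if $x$ has CM field $K$ and $|D_x|$ is large, then the $\chi$-component of $\kappa(x)$ is non-zero for at least $c\log|D_x|$ characters $\chi$ of $\Gal(K(x)/K)$.
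\end{corollary}

For points of ordinary reduction the independence is already visible at a single place. The Coleman primitive of $f$ has components $F_0,\dots,F_r$, which are functions on the Igusa tower; see section \ref{coleman}. For $k=2$, $F_0$ is the $p$-adic logarithm along $f\,dq/q$.

\begin{theorem}\label{local}
Let $M/L$ be a finite extension, $n\geq 1$, and $0\leq j\leq r$. There is $C$ such that, for any lifts $y_1,\dots,y_n$ to the Igusa tower of $C$-independent CM points of ordinary reduction, the numbers
$$1,\ F_j(y_1),\dots,F_j(y_n)\in\bC_p$$
are linearly independent over $M$.
\end{theorem}

Let us compare with earlier work. In weight $2$, finiteness of the set of torsion Heegner points is due to Nekov\'a\v{r} and Schappacher \cite{NS}, and finiteness in groups of finite rank to Buium and Poonen \cite{BP1,BP2}. Independence for distinct CM fields was studied by Rosen and Silverman \cite{RS} and K\"uhne \cite{Kuhne}. Pila and Tsimerman \cite{PT} proved the independence of the images of $C$-independent points in an elliptic curve, even under arbitrary correspondences. Their theorem is the model for Theorem \ref{main}. Its proof uses complex uniformization, together with height bounds for the coefficients of a relation. Neither is available for $p$-adic relations among cohomology classes.

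In higher weight, Heegner cycles are known to generate groups of infinite rank \cite{Schoen,BDLP,Lil}. Non-vanishing of their $p$-adic classes has been proved in anticyclotomic towers over a fixed field in which $p$ splits \cite{Bur,CH}, in analogy with the theorems of Cornut and Vatsal. As far as we know, Theorem \ref{main} is new for every $k>2$, and Theorem \ref{local} is new also for $k=2$.

The proof runs as follows. By a formula of Bertolini, Darmon and Prasanna, a relation among the $\kappa(x_i)$ gives a relation among values of the Coleman primitive. Call the exponent of $p$ in the conductor of a CM point its {\it depth}. There are three cases.

For ordinary points of bounded depth we apply a polynomial in Frobenius, as in the definition of $f^{\sharp}$ and its use in \cite{BP2}. This gives a relation among $p$-adic modular forms at canonical lifts, which we exclude by separating unit root characters. The use of these characters together with Serre--Tate coordinates goes back to Chai \cite{Chai} and Hida \cite{Hida}.

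For points of large depth, of either reduction type, inertia acts in the limit as translation by $p$-power roots of unity. The relation then spreads to a formal torus. For a fixed field in which $p$ splits, such translations underlie \cite{Hida,Bur}.

For supersingular points of bounded depth we follow the strategy of Pila and Zannier \cite{PZ}. We count integral quaternions by means of the $p$-adic Pila--Wilkie theorem of Cluckers, Comte and Loeser \cite{CCL}. The last two cases both end in a transcendence statement for Eichler integrals, which we deduce from a theorem of Pila \cite{Pila}.

The paper is arranged as follows. Sections 2 and 3 review $p$-adic modular forms and the Abel--Jacobi formula. Section 4 contains the transcendence statement. Sections 5, 6 and 7 treat the three cases, and section 8 concludes the proofs.

\section{Review of $p$-adic modular forms}

We set $R=W(\overline{\bF}_p)$. For a finite extension $M$ of $\bQ_p$ we write $k_M$ for its residue field and $\breve M=M\cdot R[1/p]$. Level structures are embeddings of $\mu_N$, and $J$ denotes the modular invariant. Distances between points of $Y(\cO_{\bC_p})$ are measured in an affine embedding of $Y$ over $\bZ_p$. Ultraproducts are taken along a non-principal ultrafilter on the positive integers.

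\subsection{Periods}\label{periods}
Let $\cH$ be the first de Rham cohomology of the universal curve, with its Gauss--Manin connection $\nabla$. Let $\cL=\Sym^r\cH$, with its horizontal perfect pairing $\la\ ,\ \rg$. The form $f$ defines a section $\omega_f$ of $\Fil^r\cL\otimes\Omega^1$.

On the residue disc of $\overline x\in Y(\overline{\bF}_p)$ the bundle $\cH$ has a basis of horizontal sections. Their space is the crystalline $H^1$ of $E_{\overline x}$, compatibly with homomorphisms of elliptic curves \cite{BO}. We always extend a vector of a fiber $\cL_x$ horizontally to the disc of $x$. The position of the Hodge line gives the {\it period map} from the disc to a projective line. It is defined over $R[1/p]$. By the Kodaira--Spencer isomorphism it is \'etale, and it is injective on all discs of a fixed small radius. Finally $\cH$ is a convergent isocrystal. So for $\rho<1$, parallel transport from $x$ to $x'$ and the integral of $\omega_f$ from $x$ to $x'$ are rigid analytic functions on the affinoid of pairs $(x,x')$ at distance $\leq\rho$.

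\subsection{The Igusa tower \cite{Katz76,KatzST,Howe}}\label{igusa}
Let $\Ig={\rm Spf}\,\bV$ be the Igusa tower over the ordinary locus of $Y_{\bZ_p}$. It is a $\bZ_p^{\times}$-torsor, and $\bV\otimes\overline{\bF}_p$ is a domain. We write $\la\lambda\rg$ for the action of $\lambda\in\bZ_p^{\times}$. A function $h$ has weight $w$ if $\la\lambda\rg h=\lambda^wh$. The ring $\bV$ carries a lift of Frobenius $\phi$, acting by $q\mapsto q^p$ and commuting with $\la\lambda\rg$, and the derivation $\theta=q\,d/dq$. One has
$$\theta\phi=p\phi\theta,\qquad \la\lambda\rg\theta=\lambda^2\theta\la\lambda\rg .$$
For a perfect field $\Omega$ of characteristic $p$, each $y\in\Ig(\Omega)$ has a canonical lift $[y]\in\Ig(W(\Omega))$. It is the composition $\bV\ra W(\bV/p)\ra W(\Omega)$, where the first map is determined by $\phi$.

The operator $t^{\theta}=\sum_l\binom{\theta}{l}(t-1)^l$, which acts by $q\mapsto tq$, is a ring homomorphism $\bV\ra\bV[[t-1]]$. Over any complete algebraically closed valued extension of $\bQ_p$ it defines an action $y\mapsto t\cdot y$ of the disc $|t-1|<1$ on the points of $\Ig$. This action is translation of the Serre--Tate parameter. Thus $t\mapsto t\cdot y$ parametrizes isometrically the residue disc of $Y$ below $y$, and in this coordinate $\theta=t\,d/dt$. Moreover
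\begin{equation}\label{comm}
\phi(t\cdot y)=t^p\cdot\phi(y),\qquad t\cdot\la\lambda\rg y=\la\lambda\rg(t^{\lambda^2}\cdot y).
\end{equation}
Over $\Ig$ the bundle $\cH$ has a canonical basis $\omega,\eta$. The vector $\omega$ spans the Hodge line and $\eta$ the unit root line, and $\nabla_{\theta}\omega=\eta$, $\nabla_{\theta}\eta=0$. Isogenies multiply $\omega$ and $\eta$ by elements of $\bQ_p^{\times}$. On the disc just described, $\omega-(\log t)\eta$ and $\eta$ are horizontal, so the period map is $\log t$.

\subsection{The Coleman primitive \cite{Coleman}, \cite[\S\S3.6--3.8]{BDP}}\label{coleman}
Let $F$ be the Coleman primitive of $\omega_f$, normalized by $F(\infty)=0$ if $r=0$. It is a section of $\cL$ which is analytic on each residue disc, satisfies $\nabla F=\omega_f$, and commutes with the continuous automorphisms of $\bC_p$ over $L$. Normalize the pairing by $\la\omega^r,\eta^r\rg=1$ and set
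$$F_j=\la F,\omega^j\eta^{r-j}\rg,\qquad 0\leq j\leq r.$$
This function on $\Ig$ has weight $r-2j$. One has $\theta F_0=f$ and $\theta F_j=jF_{j-1}$, so that
\begin{equation}\label{theta}
\theta^{j+1}F_j=j!\,f.
\end{equation}
The Frobenius equation which defines $F$ says that
\begin{equation}\label{frob}
G_j:=P_j(\phi)F_j\in\bV\otimes L,\qquad P_j(T)=1-a_pp^{-1-j}T+\epsilon(p)p^{r-1-2j}T^2.
\end{equation}
By (\ref{theta}) the coefficient of $q$ in $G_j$ is $j!$. (For $k=2$ and rational $a_n$, replacing $\phi$ in $P_0(\phi)F_0$ by the Frobenius of $R$ gives the form $f^{\sharp}$ of \cite{eigen}.)

\subsection{CM points}\label{cm}
We need the following standard facts.

1) The ordinary CM points of depth $\leq s$ are the images of the points $\zeta\cdot[y]$ with $y\in\Ig(\overline{\bF}_p)$ and $\zeta^{p^s}=1$.

2) A supersingular CM point of depth $s\geq1$ is a quasi-canonical lift of level $s$, relative to a quadratic extension $K$ of $\bQ_p$. Its deformation parameter is a uniformizer of the abelian extension of $\breve K$ with group $\cO_K^{\times}/(\bZ_p+p^s\cO_K)^{\times}$; see \cite{Gross}. So the absolute value of its Hasse invariant tends to $1$ as $s\ra\infty$.

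3) By 1) and 2), if $M$ is large enough, every CM point is defined over one of finitely many $\bZ_p$-extensions of $\breve M$. A set of CM points has bounded degree over $\breve M$ if and only if it has bounded depth.

4) The supersingular CM points of depth $\leq s$ have bounded degree over $\bQ_p$, because a non-split prime has bounded decomposition group in the corresponding ring class fields. So these points, and all homomorphisms between their elliptic curves, are defined over a single finite extension of $\bQ_p$.

\section{Review of the Abel--Jacobi formula}

Let $K/L$ be finite and $x\in Y(\cO_K)$. De Rham realizations are modules over $K\otimes L$, and we extend scalars along the multiplication map $K\otimes L\ra K$. By the comparison theorem \cite{Faltings}, the extension (\ref{gysin}) is crystalline, and its realization comes from the Gysin sequence for $\cL$. The Frobenius weights of its two ends are $r-1$ and $r$. So a vector $w\in\cL_x$ has a lift $w_{\phi}$, given by the unique splitting that commutes with Frobenius. It also has a lift $w_{H}$ in $\Fil^0$, which is unique up to holomorphic cusp forms. These are orthogonal to $\omega_f$, so the cup product
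$$\Lambda(x,w)=\omega_f\cup(w_H-w_{\phi})\in K$$
is well defined. It is a component of the Bloch--Kato logarithm of (\ref{gysin}).

\begin{proposition}\label{aj}
One has $\Lambda(x,w)=\pm\la F(x),w\rg$, with a sign depending only on $r$.
\end{proposition}

This is the computation of \cite[\S3.7]{BDP}, where it is applied to unramified ordinary points. We recall the argument, to make clear that it works at every point.

\medskip

{\it Proof}. For $r=0$ this is the usual description of the logarithm of the Jacobian. Let $r>0$. Remove from $X_1(N)$ small discs around $x$ and around the cusps. For a parabolic class $\alpha$ with Coleman primitive $F_{\alpha}$, and any class $\beta$ on the resulting wide open space, set
$$B(\alpha,\beta)=\sum\res\la F_{\alpha},\beta\rg,$$
the sum being over the ends. By the residue theorem this depends only on the classes. It is compatible with Frobenius because $\alpha\mapsto F_{\alpha}$ is. For parabolic $\beta$ it is the cup product, up to sign \cite{Coleman}.

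Before the Tate twist, $\omega_f$ and $w_{\phi}$ have weights $r+1$ and $r+2$, while the target of $B$ has weight $2r+2$. Hence $B(\omega_f,w_{\phi})=0$.

By Kodaira--Spencer and Riemann--Roch there is a section $\beta$ of $\Fil^r\cL\otimes\Omega^1$ which is regular away from $x$, including at the cusps, and which near $x$ has the form $\beta_0+\nabla g$. Here $\beta_0$ has a simple pole with residue $w$, and $g$ is a meromorphic section of $\Fil^1\cL$. Such a $\beta$ represents a choice of $w_H$. The cusps contribute nothing to $B(\omega_f,\beta)$. Also $\res_x\la F,\nabla g\rg=-\res_x\la\omega_f,g\rg=0$, since $\Fil^r\cL$ is orthogonal to $\Fil^1\cL$. So $B(\omega_f,\beta)=\la F(x),w\rg$. \qed

\medskip

The logarithm is $L$-linear and functorial in the right hand term of (\ref{gysin}). It is also compatible with finite extensions of $K$. So we get:

\begin{corollary}\label{numeric}
If $\sum c_i\kappa(x_i)=0$ with $c_i\in L$, then
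\begin{equation}\label{rel}
\sum_i c_i\la F(x_i),w_i\rg=0.
\end{equation}
In case {\rm (A)}, $w_i$ is the de Rham class of $v_{x_i}^{r/2}$. In case {\rm (B)}, $w_i=\varphi_i^*w$, where $w$ is any generator of the eigenline in $\Sym^rH^1_{dR}(A/\bC_p)$ corresponding to $u$.
\end{corollary}

Note that the $w_i$ are non-zero. They are built from the action of the reductions of $v_{x_i}$, $\varphi_i$ and $\End(A)$ on crystalline cohomology. So, after scaling $w$, they are defined over $\breve L$ as horizontal sections.

\section{Algebraic relations among Eichler integrals}

We use the following theorem of Pila \cite{Pila}. Let $\cA$ be the function field of a complex curve. Let $b_1,\dots,b_m\in\cA$ be non-constant, with values in the upper half plane at some point, and assume that no two are related by an element of $GL_2^+(\bQ)$. Then the $3m$ germs $J(b_i),J'(b_i),J''(b_i)$ are algebraically independent over $\cA$.

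Say that a series in $\Omega[[t]]$ has {\it complexity $\leq d$} if it is a root of a non-zero polynomial in $\Omega[t,Z]$ of total degree $\leq d$.

\begin{proposition}\label{trans}
For all $n,d$ there is $C$ with the following property. Let $\Omega\supset L$ be a field, and let $x_1(t),\dots,x_n(t)\in Y(\Omega[[t]])$ be not all constant. For each $i$ let $u_i$ generate the Hodge line in $x_i^*\cH$, and let $I_i,w_i$ be sections of $x_i^*\cL$ with $\nabla I_i=x_i^*\omega_f$ and $w_i(0)\neq0$. Assume that the coordinates of all $u_i$ and $w_i$ in horizontal bases, and the series
$$\sum_i\la I_i,w_i\rg,$$
have complexity $\leq d$. Then, for some $i\neq i'$, there is an isogeny of degree $\leq C$ between $E_{x_i(0)}$ and $E_{x_{i'}(0)}$ over $\overline{\Omega}$.
\end{proposition}

{\it Proof}. Suppose there is a counterexample for each $C=1,2,\dots$, and take their ultraproduct, coefficient by coefficient. We get data of the same kind, with no isogeny at all between the $E_{x_i(0)}$.

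Let us check that some $x_i$ stays non-constant. The period $\tau_i$ of $x_i$ is the ratio of the coordinates of $u_i$, so it has bounded complexity. It is non-constant exactly when $x_i$ is. In that case let $Q(t,Z)$ be its irreducible equation. Then $\tau_i-\tau_i(0)$ divides the non-zero polynomial $Q(t,\tau_i(0))$. Hence its order of vanishing is bounded, and it stays non-zero in the ultraproduct.

The new data are defined over a countable field, which we embed in $\bC$. This replaces $f$ by a conjugate. Lift $x_i(t)$ to $b_i(t)\in\bC[[t]]$ with $b_i(0)$ in the upper half plane. Two horizontal bases differ by a constant matrix, so $b_i$ is a M\"obius transform of $\tau_i$. It is therefore algebraic, and in particular convergent. Let $\cA$ be a finite extension of $\bC(t)$ containing all our algebraic series. Let $S\neq\emptyset$ be the set of $i$ with $b_i$ non-constant. Pila's theorem applies to $(b_i)_{i\in S}$.

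We claim that the germs $f^{(l)}(b_i)$, for $i\in S$ and $l\geq0$, are linearly independent over $\cA$. The ring $\cQ$ of quasi-modular forms on $\Gamma_1(N)$ is a finitely generated graded domain of dimension $3$, and its fraction field contains $J,J',J''$. So $\cA\otimes_{\bC}\cQ^{\otimes S}$ is a domain of transcendence degree $3|S|$ over $\cA$. By Pila's theorem its image under evaluation at $(b_i)$ has the same transcendence degree, so this evaluation is injective. The $f^{(l)}$ are non-zero elements of $\cQ$ of distinct positive weights, and the claim follows.

Let $g$ be holomorphic on the upper half plane with $g^{(r+1)}=f$. In the standard horizontal basis, $\omega_f$ is a constant multiple of $f(b)e(b)\,db$, where $e(b)=(be_1+e_2)^r$. A primitive of the latter is
$$\sum_{l=0}^r(-1)^lg^{(r-l)}(b)\,e^{(l)}(b),$$
and the vectors $e^{(l)}(b)$ form a basis. Let $\cD=\cA[d/dt]$ be the ring of differential operators, which has no zero divisors. The constants of integration and the indices outside $S$ contribute elements of $\cA$ to $\sum\la I_i,w_i\rg$. Since $w_i\neq0$, our hypothesis takes the form
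$$\sum_{i\in S}R_i(g\circ b_i)=h,\qquad 0\neq R_i\in\cD,\quad h\in\cA.$$
Set $S_i=\big((b_i')^{-1}d/dt\big)^{r+1}$, so that $S_i(g\circ b_i)=f\circ b_i$. The conditions $Ph=0$ and $PR_i\in\cD S_i$ on an operator $P\in\cD$ define $\cA$-subspaces of finite codimension. So some $P\neq0$ satisfies all of them. Writing $PR_i=T_iS_i$, we get $T_i\neq0$ and
$$\sum_{i\in S}T_i(f\circ b_i)=0.$$
This contradicts the claim. \qed

\section{Ordinary points of bounded depth}

\subsection{Generic canonical lifts}
Let $M/L$ be finite, with $|k_M|=p^e$, and set $\bV_M=\bV\otimes_{\bZ_p}M$. For an algebraically closed field $\Omega\supset k_M$ consider the field
$$\bK=W(\Omega)\otimes_{W(k_M)}M.$$
It has an automorphism $\Phi$, induced by the $e$-th power of Frobenius, whose fixed field is $M$. For $y\in\Ig(\Omega)$, evaluation at $[y]$ is a map $\bV_M\ra\bK$ which carries $\phi^e$ to $\Phi$.

\begin{lemma}\label{generic}
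Let $y_1,\dots,y_n\in\Ig(\Omega)$ lie over pairwise non-isogenous elliptic curves whose modular invariants are transcendental over $\bF_p$. Let $H_1,\dots,H_n\in\bV_M$ all have weight $w\in\bZ$ under some open subgroup of $\bZ_p^{\times}$. If $\sum_iH_i([y_i])=0$, then every $H_i$ is constant.
\end{lemma}

{\it Proof}. The ring $\bV\otimes k_M$ is a domain, integral over the ring of the ordinary locus, and $y_i$ lies over the generic point. So evaluation at $y_i$ is injective on $\bV\otimes k_M$. Hence evaluation at $[y_i]$ is injective on $\bV_M$.

Let $K_0$ be the field generated over $k_M$ by the images of the $y_i$ in $Y$. We may assume that $\Omega$ is an algebraic closure of $K_0$. The absolute Galois group $\Gamma$ of $K_0$ acts on $y_i$ by $\gamma y_i=\la\chi_i(\gamma)\rg y_i$, for a character $\chi_i:\Gamma\ra\bZ_p^{\times}$. Up to inversion, $\chi_i$ is the unit root character of the $i$-th curve.

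For $i\neq i'$ the character $\chi_i/\chi_{i'}$ has infinite order. Indeed, suppose that $\chi_i=\chi_{i'}$ over a finite extension of $K_0$, and spread the two curves out over a variety over a finite field. At each closed point they have the same unit root, hence the same trace of Frobenius. By Chebotarev's theorem, and the semisimplicity and isogeny theorems over finitely generated fields \cite{Zarhin}, the two curves are isogenous. This was excluded.

Choose $m\geq1$ such that the $H_i$ have weight $w$ under $1+p^m\bZ_p$. Replace $\Gamma$ by the open subgroup on which all $\chi_i\equiv1$ mod $p^m$. Then $\Gamma$ acts on $H_i([y_i])$ through $\chi_i^w$. If $w\neq0$ these characters are distinct. So each $H_i([y_i])$ vanishes, and $H_i=0$.

Now let $w=0$. Then the $H_i$ lie in the ring $A$ of invariants of $1+p^m\bZ_p$ in $\bV_M$, which is the affinoid algebra of a smooth connected curve. Let $B$ be the quotient of $A^{\widehat{\otimes}n}$ by the kernel of evaluation at $([y_1],\dots,[y_n])$. It is an affinoid domain, embedded in $\bK$, stable under $\Phi$ and fixed pointwise by $\Gamma$. Let $\Omega^1_B$ be its universal finite module of differentials over $M$, and put
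$$\cM=\Omega^1_B\otimes_B\bK.$$
The group $\Gamma$ acts on $\cM$ through $\bK$. There is also a $\Phi$-semilinear operator $\psi$ on $\cM$ with $\psi(db)=p^{-e}d(\Phi b)$. Set
$$\xi_i=(\theta J)([y_i])^{-1}\,d\big(J([y_i])\big)\in\cM.$$
Since $A$ is the algebra of a curve, we have
\begin{equation}\label{chain}
d\big(h([y_i])\big)=(\theta h)([y_i])\,\xi_i\qquad\text{for all }h\in A.
\end{equation}

By Noether normalization, an element of $B$ whose differential vanishes in $\cM$ is algebraic over $M$. As $J([y_i])$ has transcendental reduction, $\xi_i\neq0$. Since $\theta J$ has weight $2$, the group $\Gamma$ acts on $\xi_i$ through $\chi_i^{-2}$. These characters are distinct, so the $\xi_i$ are linearly independent over $M$.

Next, (\ref{chain}) for $h=\phi^eJ$, together with $\theta\phi=p\phi\theta$, gives $\psi\xi_i=\xi_i$. A shortest $\bK$-linear relation among the $\xi_i$, with one coefficient equal to $1$, must then have all its coefficients fixed by $\Phi$, hence in $M$. So the $\xi_i$ are independent over $\bK$.

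Finally, differentiating $\sum H_i([y_i])=0$ gives $\sum(\theta H_i)([y_i])\,\xi_i=0$. Thus $\theta H_i=0$ for each $i$, and $H_i$ is constant. \qed

\subsection{Specialization to CM points}

\begin{proposition}\label{ord}
For each $s\geq 1$, Theorem \ref{local} holds for points of depth $\leq s$, with a constant $C$ that may depend on $s$.
\end{proposition}

{\it Proof}. Enlarge $M$ so that it contains $\mu_{p^s}$. Let $\sigma$ be a continuous automorphism of $\bC_p$ over $M$ inducing the $p^e$-th power on the residue field. Choose $Q\in M[T]$ such that $Q(0)=1$, $Q(1)=0$, and $P_j(T)$ divides $Q(T^e)$. The operator $Q(\sigma)$ is $M$-linear and kills $M$.

We first compute $Q(\sigma)F_j(\zeta\cdot[y])$ for $\zeta\in\mu_{p^s}$ and $y\in\Ig(\overline{\bF}_p)$. Choose $S\in M[T]$ with $SP_j\equiv1$ mod $T^s$. By (\ref{frob}) the function $F_j-S(\phi)G_j$ factors through $\phi^s$, so by (\ref{comm}) it is invariant under $\zeta$. Therefore
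$$F_j(\zeta\cdot[y])=F_j([y])+\big((\zeta^{\theta}-1)S(\phi)G_j\big)([y]).$$
Since $\sigma[y]=\phi^e[y]$, we obtain $Q(\sigma)F_j(\zeta\cdot[y])=H_{\zeta}([y])$, where
$$H_{\zeta}=Q(\phi^e)F_j+Q(\phi^e)(\zeta^{\theta}-1)S(\phi)G_j .$$
This function lies in $\bV_M$ by (\ref{frob}). It has weight $r-2j$ under $1+p^s\bZ_p$. Its coefficient of $q$ is $\zeta j!$, so it is not constant.

Suppose the proposition fails. Then for each $\nu$ there are $\nu$-independent CM points, with lifts $\zeta_i^{(\nu)}\cdot[y_i^{(\nu)}]$, and there are $c_i^{(\nu)}\in M$ with $\max_i|c_i^{(\nu)}|=1$, such that $\sum_i c_i^{(\nu)}F_j(\zeta_i^{(\nu)}\cdot[y_i^{(\nu)}])\in M$. Passing to a subsequence, we may assume that $\zeta_i^{(\nu)}=\zeta_i$ is fixed and that $c_i^{(\nu)}\ra c_i$. Applying $Q(\sigma)$ we get
$$\sum_ic_i^{(\nu)}H_{\zeta_i}([y_i^{(\nu)}])=0.$$
Let $\Omega$ be an ultrapower of $\overline{\bF}_p$, and let $y_i\in\Ig(\Omega)$ be the class of $(y_i^{(\nu)})$. For $h\in\bV$ the Witt coordinates of $h([y])$ are values at $y$ of fixed elements of $\bV/p$. So our relation passes to the ultrapower modulo each power of $p$, and
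$$\sum_ic_iH_{\zeta_i}([y_i])=0\quad\text{in }\bK.$$

An ordinary residue disc contains only finitely many CM points of depth $\leq s$, and our discriminants tend to infinity. Hence $J(y_i)$ is transcendental over $\bF_p$. Also, an isogeny of degree $m$ between two reductions lifts to the canonical lifts. Since $\phi^s(\zeta\cdot[y])=\phi^s[y]$, it gives an isogeny of degree $\leq mp^{4s}$ between the CM points. Hence the curves below the $y_i$ are pairwise non-isogenous. By Lemma \ref{generic} all $c_i$ vanish, a contradiction. \qed

\section{Points of large depth}

In this section we prove the following statement, in which the reduction types are arbitrary.

\begin{proposition}\label{deep}
Let $M/L$ be finite and $n\geq1$. There is $C$ with the following property. Let $x_1,\dots,x_n$ be $C$-independent CM points, at least one of which has depth $>C$. Let $w_i\in\cL_{x_i}$ be non-zero vectors which, as horizontal sections, are defined over $\breve M$. Then
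$$\sum_i\la F(x_i),w_i\rg\notin\breve M.$$
\end{proposition}

\subsection{Translation by roots of unity}

\begin{lemma}\label{disc}
Let $\Psi$ be analytic on the disc $|t-1|<1$ over $\bC_p$ and constant on $\mu_{p^{\infty}}$. If $\theta^{r+1}\Psi$ is bounded, where $\theta=t\,d/dt$, then $\Psi$ is a polynomial in $\log t$ of degree $\leq r+1$.
\end{lemma}

{\it Proof}. Write $\theta^{r+1}\Psi=\int_{\bZ_p}t^a\,d\mu(a)$ for a bounded measure $\mu$. For $\xi\in\mu_{p^{\infty}}$ the function $(\xi^a-1)a^{-r-1}$ vanishes near $a=0$, so it is continuous on $\bZ_p$. Hence
$$B_{\xi}(t)=\int_{\bZ_p}(\xi^a-1)a^{-r-1}t^a\,d\mu(a)$$
is a bounded series. The difference $\Psi(\xi t)-\Psi(t)-B_{\xi}(t)$ is killed by $\theta^{r+1}$. So it is a polynomial in $\log t$, and hence it is invariant under $t\mapsto\xi t$. The sum of its translates by the powers of $\xi$ is zero, so the difference itself is zero.

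Thus $B_{\xi}$ vanishes on $\mu_{p^{\infty}}$. A non-zero bounded series over $\bC_p$ cannot vanish there, since the corresponding measure would annihilate all locally constant functions. So $B_{\xi}=0$, and $\Psi$ is invariant under $\mu_{p^{\infty}}$. The bounded series $\theta^{r+1}\Psi$ is then constant on $\mu_{p^{\infty}}$, hence constant. \qed

\medskip

Let $\cT$ be the affinoid over $\bC_p$ of tuples $(x_i,w_i)_{1\leq i\leq n}$, where $x_i$ has good ordinary reduction and $w_i\in\cL_{x_i}$ has norm $\leq1$. Let $Z_m\subset\cT$ be the set of tuples for which there are lifts $y_i\in\Ig$ of the $x_i$, and a cyclic subgroup of order $p^m$ in $\mu_{p^{\infty}}^n$, such that every element $(\xi_i)$ of the subgroup satisfies
\begin{equation}\label{tors}
\sum_i\la F(\xi_i\cdot y_i),w_i\rg=\sum_i\la F(y_i),w_i\rg.
\end{equation}
By (\ref{comm}) this property does not depend on the choice of the lifts. Call a tuple $(x_i,w_i)$, ordinary or not, {\it $C$-degenerate} if some $w_i$ is zero, or if two of the $E_{x_i}$ are linked by an isogeny of degree $\leq C$. This is a Zariski closed condition.

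\begin{lemma}\label{noether}
There are $m\geq1$ and $C_0$ such that every point of $Z_m$ is $C_0$-degenerate.
\end{lemma}

{\it Proof}. Pass to the finite \'etale cover of $\cT$ on which the $x_i$ carry Igusa structures of level $p^m$. By sections \ref{periods} and \ref{igusa}, each equation (\ref{tors}) with $\xi_i\in\mu_{p^m}$ is rigid analytic on this cover. So $Z_m$ is Zariski closed in $\cT$. The $Z_m$ decrease and $\cT$ is Noetherian, so $Z_m=\bigcap_{m'}Z_{m'}$ for some $m$.

Take a point of $Z_m$ with all $w_i\neq0$, and fix lifts $y_i$. There are finitely many subgroups of each order, so (\ref{tors}) holds on the union of an infinite chain of cyclic subgroups. This union is $\{(\xi^{\alpha_i})_i:\xi\in\mu_{p^{\infty}}\}$ for some non-zero $(\alpha_i)\in\bZ_p^n$. Write $w_i=\sum_jw_{ij}\omega^j\eta^{r-j}$ at $y_i$, and put
$$\Psi(t)=\sum_{i,j}w_{ij}F_j(t^{\alpha_i}\cdot y_i).$$
Since $\log\xi=0$, the horizontal extension of $w_i$ has the same coordinates $w_{ij}$ at $\xi\cdot y_i$. So $\Psi$ is constant on $\mu_{p^{\infty}}$. By (\ref{theta}) the series $\theta^{r+1}\Psi$ is bounded. By Lemma \ref{disc}, $\Psi$ is a polynomial in $\log t$ of degree $\leq r+1$.

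Now take $\log t$ as formal variable. Along $t^{\alpha_i}\cdot y_i$, the sections $\omega$ and $\sum_jw_{ij}\omega^j\eta^{r-j}$ have polynomial coordinates of bounded degree in a horizontal basis. So Proposition \ref{trans} gives an isogeny whose degree is bounded in terms of $f$, $N$ and $n$. \qed

\subsection{Proof of Proposition \ref{deep}}
Enlarge $M$ so that fact 3) of section \ref{cm} holds. Suppose there is a counterexample $(x_i^{(\nu)},w_i^{(\nu)})$ with $C=\nu$ for each $\nu$. We pass to subsequences freely, and often drop $\nu$ from the notation.

We may assume that each $x_i$ has either bounded depth or depth tending to infinity. The terms of bounded depth lie in a fixed finite extension of $\breve M$. Enlarging $M$ and lowering $n$, we may assume that all depths tend to infinity. Multiplying the $w_i$ by a common element of $M$, we may assume that they have norm $\leq1$. Let $m$ and $C_0$ be as in Lemma \ref{noether}.

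\medskip

{\it Step 1: conjugates.} We may assume that all $x_1^{(\nu)}$ are defined over the same $\bZ_p$-extension of $\breve M$. Let $\sigma_0$ be a continuous automorphism of $\bC_p$ over $\breve M$ that restricts to a topological generator of its Galois group. The $\sigma_0$-orbit of each $x_i$ has $p$-power order. Let $p^{o}$ be the largest of these orders, so that $o=o_{\nu}\ra\infty$. Set
$$\sigma_{\nu}=\sigma_0^{(p-1)p^{o-m}},\qquad x_{i,b}=\sigma_{\nu}^b(x_i)\quad(b\in\bZ/p^m\bZ).$$
For some index $i_0$, which we may take independent of $\nu$, the $p^m$ points $x_{i_0,b}$ are distinct.

The distances from $x_{i,b}$ to $x_{i,0}$ are at most some $\rho<1$ that is independent of $\nu$. Indeed, consider the $l$-th layer of a totally ramified $\bZ_p$-extension, with $l\geq m$. By the Hasse--Arf theorem, an automorphism of order $\leq p^m$ lies in the lower ramification group of index $p^{l-m}$. The valuation of a uniformizer is a constant times $p^{-l}$, and the bound follows. The finitely many lower layers cause no difficulty.

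\medskip

{\it Step 2: an analytic set.} Let $\cX$ be the affinoid of tuples $\big((x_{i,b}),(w_i)\big)$, where the $x_{i,b}$ are any points of good reduction, $x_{i,b}$ is within $\rho$ of $x_{i,0}$, and $w_i\in\cL_{x_{i,0}}$ has norm $\leq1$. Let $\cZ\subset\cX$ be the Zariski closed set defined by the conditions:

(i) $x_{i,b}$ and $x_{i,0}$ have the same period, for all $i,b$;

(ii) $\sum_i\la F(x_{i,b}),w_i\rg=\sum_i\la F(x_{i,0}),w_i\rg$ for all $b$.

\noindent Our tuples satisfy (ii), as one sees by applying $\sigma_{\nu}^b$ to the assumed relation. They satisfy (i) because the Hodge line of a CM point is an eigenline of an endomorphism of the reduction, and so is defined over $\breve M$. We may assume that they all lie on one irreducible component $\cZ'$ of $\cZ$. This component is not contained in the locus where $(x_{i,0},w_i)$ is $C_0$-degenerate.

Consider the affinoid subdomain of $\cZ$ where all $x_{i,0}$ are ordinary, and lift $x_{i,0}$ to $y_i\in\Ig$. Condition (i) says that $x_{i,b}$ is the image of $\xi_{i,b}\cdot y_i$ for a root of unity $\xi_{i,b}$ with $|\xi_{i,b}-1|\leq\rho$. There are finitely many such roots of unity. So on a finite Igusa cover the $\xi_{i,b}$ are constant on connected components. Let $\cU$ be the locus where $\xi_{i,b}=\xi_i^b$ for an element $(\xi_i)\in\mu_{p^{\infty}}^n$ of order exactly $p^m$. It is a union of connected components of the ordinary part, hence an affinoid subdomain of $\cZ$.

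By (ii), $\cU$ maps into $Z_m$, so all its points are $C_0$-degenerate. A non-empty affinoid subdomain of $\cZ'$ is Zariski dense in $\cZ'$. Therefore
\begin{equation}\label{empty}
\cZ'\cap\cU=\emptyset.
\end{equation}

\medskip

{\it Step 3: the limit point.} Let $\bC^*$ be the ring of bounded sequences in $\bC_p$, modulo those tending to $0$ along the ultrafilter. It is a complete algebraically closed valued field. Our tuples define a point $\big((x^*_{i,b}),(w_i^*)\big)$ of $\cZ'(\bC^*)$. We show that it lies in $\cU(\bC^*)$, which contradicts (\ref{empty}).

By fact 2) of section \ref{cm}, each $x^*_{i,0}$ is ordinary. Lift it to a point $y_i$ of $\Ig$. The sequence $(\sigma_{\nu})$ defines an isometric automorphism $\sigma$ of $\bC^*$. It fixes $\mu_{p^{\infty}}$ because $o\ra\infty$, and $x^*_{i,b}=\sigma^bx^*_{i,0}$. By (i) we can write
$$\sigma y_i=\la\lambda_i\rg(\xi_i\cdot y_i),\qquad\lambda_i\in\bZ_p^{\times},\quad\xi_i\in\mu_{p^{\infty}}.$$
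Now $\sigma=\tau^{(p-1)p^{m+1}}$, where $\tau$ is defined by the sequence $\sigma_0^{p^{o-2m-1}}$. By the estimate of Step 1, with $2m+1$ in place of $m$, the automorphism $\tau$ fixes the reduction of $x^*_{i,0}$. So it acts on the reduction of $y_i$ through an element of $\bZ_p^{\times}$, and $\lambda_i$ is the $(p-1)p^{m+1}$-th power of this element. Hence $\lambda_i\equiv1$ mod $p^{m+2}$.

By (\ref{comm}), $x^*_{i,b}$ is the image of $\xi_i^{e_b}\cdot y_i$, where
$$e_b=1+\lambda_i^2+\dots+\lambda_i^{2(b-1)}\equiv b\ \ \text{mod}\ p^{m+2}.$$
Taking $b=p^m$ gives $\xi_i^{p^m}=1$. So $x^*_{i,b}$ is the image of $\xi_i^b\cdot y_i$ for all $b$.

Finally, the points $x_{i_0,b}$ are distinct and have the same period. Their mutual distances are therefore bounded below by the radius of injectivity in section \ref{periods}. So they remain distinct in the limit, and $\xi_{i_0}$ has order $p^m$. Thus the limit point lies in $\cU$. \qed

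\section{Supersingular points of bounded depth}

For these points the values of $F$ lie in a fixed finite extension of $\bQ_p$, so the analogue of Theorem \ref{local} is false. We shall show instead that a given relation holds at few of the Galois conjugates.

We use the following theorem of Cluckers, Comte and Loeser \cite[\S4.2]{CCL}. A {\it block} in $\bQ_p^m$ is either a point, or a smooth subanalytic set of pure positive dimension that is contained in a smooth semialgebraic set of the same pure dimension. Given a subanalytic family of subsets $Z\subset\bQ_p^m$ and $\varepsilon>0$, there is a constant $c$ such that, for every member $Z$ and every $T\geq1$, the rational points of $Z$ of height $\leq T$ are covered by at most $cT^{\varepsilon}$ blocks contained in $Z$. These blocks belong to a single subanalytic family, and the semialgebraic sets containing them belong to a single semialgebraic family. After stratifying the latter family, we may take smooth to mean analytic.

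Fix a finite extension $M/L$ and points $\overline x_1,\dots,\overline x_n\in Y(k_M)$. Let $H_i$ be the two-dimensional $M$-space of horizontal sections of $\cH$ on the residue disc of $\overline x_i$.

\begin{proposition}\label{count}
For all $m,d$ and $\varepsilon>0$ there is $C$ with the following property. Let
$$u_i:\bQ_p^m\ra H_i,\qquad w_i:\bQ_p^m\ra\Sym^rH_i\qquad(1\leq i\leq n)$$
be any polynomial maps of degree $\leq d$, and let $T\geq1$. Consider the tuples $(x_i)\in Y(\cO_M)^n$ lifting $(\overline x_i)$, with no isogeny of degree $\leq C$ between two coordinates, for which there is $z\in\bZ^m\cap[-T,T]^m$ such that
\begin{equation}\label{cond}
u_i(z)\text{ spans the Hodge line of }x_i,\quad w_i(z)\neq0,\quad\sum_i\la F(x_i),w_i(z)\rg=0.
\end{equation}
The number of these tuples is at most $CT^{\varepsilon}$.
\end{proposition}

{\it Proof}. The $M$-points of a residue disc form a compact ball, on which $F$ and the period map are given by convergent series. Cover this ball by finitely many balls on which the period map is an analytic isomorphism onto its image. We may restrict each $x_i$ to one of them. The first condition in (\ref{cond}) then defines $x=(x_i)$ as an analytic function $x(z)$ on an open set.

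View $M$ as a vector space over $\bQ_p$. The set $Z$ of all $z\in\bQ_p^m$ satisfying (\ref{cond}), and the map $x(z)$ on it, are subanalytic. They vary in a subanalytic family, whose parameters are the coefficients of the $u_i$ and $w_i$. So the integer points in question lie on at most $cT^{\varepsilon}$ blocks $W\subset Z$.

Let $W^{\circ}$ be the set of points of $W$ near which $x(z)$ is constant on $W$. Its image $x(W^{\circ})$ is countable and subanalytic, hence finite. By uniform finiteness in subanalytic families \cite{DvdD}, its cardinality is bounded independently of $W$ and of the parameters. So it suffices to show that, for $z_0\in W\setminus W^{\circ}$, two coordinates of $x(z_0)$ are linked by an isogeny of bounded degree.

Near $z_0$ the block $W$ is the graph of an analytic map over an open subset of a coordinate subspace. Each component of this map satisfies a non-zero polynomial equation of bounded degree, because $W$ is open in a member of a fixed semialgebraic family. Restrict to a general line through the projection of $z_0$. We get an analytic arc $z(t)$ in $W$, with $z(0)=z_0$, whose coordinates have bounded complexity and along which $x(z(t))$ is not constant. Proposition \ref{trans}, applied to $u_i(z(t))$, $w_i(z(t))$ and $I_i=F(x_i(z(t)))$, gives the isogeny. \qed

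\section{Proofs of the main results}

{\it Proof of Theorem \ref{local}}. Suppose that $\sum c_iF_j(y_i)\in M$ with $c_i\in M$. Discarding terms, we may assume that all $c_i\neq0$. The vector $\omega^j\eta^{r-j}$ at $\zeta\cdot[y]$ extends to the same horizontal section as the vector $\omega^j\eta^{r-j}$ at $[y]$, so this section is defined over $R[1/p]$. For $C$ large, Proposition \ref{deep} therefore bounds all the depths in terms of $n$ and $M$. After increasing $C$, Proposition \ref{ord} gives a contradiction. \qed

\medskip

{\it Proof of Theorem \ref{main}}. Suppose that for each $\nu$ there is a relation $\sum c_i\kappa(x_i)=0$ among $\nu$-independent CM points. Lowering $n$ and passing to a subsequence, we may assume that all $c_i\neq0$, and that the reduction type of each $x_i$ does not depend on $\nu$. In case (B) we may take $A=E_{x_1}$ and choose the isogenies $\varphi_i$ freely, since this only rescales the classes. Corollary \ref{numeric} gives the relation (\ref{rel}). By Proposition \ref{deep} the depths are bounded independently of $\nu$. Let $M\supset L$ be a field as in fact 4) of section \ref{cm}.

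Assume first that some $x_i$ is ordinary. In case (B) all $x_i$ are then ordinary. Taking $w=\omega^j\eta^{r-j}$ for the appropriate $j$, each $w_i$ lies in $\bQ_p^{\times}\omega^j\eta^{r-j}$. In case (A) the same holds, with $j=r/2$, for each ordinary $x_i$, because $v_{x_i}$ acts on $\omega$ and $\eta$ by the two square roots of $D_{x_i}$ in $\bQ_p$. The terms of (\ref{rel}) with $x_i$ supersingular lie in $M$. In both cases (\ref{rel}) contradicts Theorem \ref{local}.

Assume now that all $x_i$ are supersingular. Enlarge $M$ so that all supersingular points of $Y_{\overline{\bF}_p}$, and all homomorphisms between their curves, are defined over $k_M$. Let $T=\max|D_{x_i}|$, which tends to infinity with $\nu$. In case (B) choose the $\varphi_i$ of degree $\leq T^2$. This is possible, because each curve is isogenous to one with maximal order by an isogeny of degree $\leq T^{1/2}$, and each ideal class of the maximal order contains an ideal of norm $\leq T^{1/2}$.

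The construction of $\kappa$ commutes with $\Gal(\overline{\bQ}/\bQ)$. So every conjugate of $(x_i,v_{x_i},\varphi_i)_i$ satisfies a relation (\ref{rel}) with the same coefficients $c_i$. By Siegel's bound for class numbers, the tuple $(x_i)$ has $\gg T^{1/3}$ distinct conjugates. Among them, $\gg T^{1/3}$ share the following data: the reductions $\overline x_i$; the eigenvalues $\delta_i=\pm\sqrt{D_{x_i}}$ of $v_{x_i}$ on the Hodge lines; and, in case (B), the Hodge type $j$ of $w$. We keep only these conjugates.

Each group $\Hom(E_{\overline x_i},E_{\overline x_{i'}})$ is a lattice of rank $4$, on which the degree is a positive definite quadratic form. Fix bases of these finitely many lattices. To a conjugate we attach the integer vector $z$ of coordinates of the reductions $\overline v_i$ of the $v_{x_i}$ and, in case (B), of the reductions $\overline{\varphi}_i$ of the $\varphi_i$. Its entries are $\ll T$.

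Choose $e_i\in H_i$ outside the eigenlines of the finitely many $\overline v_i$ that occur. Then
$$u_i(z)=(\overline v_i^{\,*}+\delta_i)e_i$$
spans the Hodge line of $x_i$. In case (A) let $w_i(z)$ be $c_i$ times the $(r/2)$-th power of the class in $\Sym^2H_i$ of the trace zero part of $\overline v_i$. In case (B) let
$$w_i(z)=c_i\,\overline{\varphi}_i^{\,*}\Big(\big((\overline v_1^{\,*}+\delta_1)e_1\big)^{j}\big((\overline v_1^{\,*}-\delta_1)e_1\big)^{r-j}\Big).$$
These are polynomial maps in $z$ of bounded degree, and all our conjugates satisfy (\ref{cond}). The conjugates are also $\nu$-independent. So for large $\nu$, Proposition \ref{count} with $\varepsilon=1/4$ gives $T^{1/3}\ll T^{1/4}$, a contradiction. \qed

\medskip

{\it Proof of Corollary \ref{finite}}. 1) Let $C$ be the constant of Theorem \ref{main} for $n=d+1$. Only finitely many CM points have $|D_x|\leq C$. Each point of $Y$ is linked to a bounded number of points by isogenies of degree $\leq C$. So every sufficiently large set of CM points contains $d+1$ points that are $C$-independent. Their classes do not lie in a subspace of dimension $d$.

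2) The group $G=\Gal(K(x)/K)$ is abelian, of order $\gg|D_x|^{1/3}$, and it permutes the conjugates of $x$ over $K$ simply transitively. The module $L[G]\kappa(x)$ is cyclic, so its dimension $d$ is the number of characters with non-zero component. An element $\gamma$ acting trivially on this module satisfies $\kappa(\gamma x)=\pm\kappa(x)$. By 1) the number of such $\gamma$ is bounded.

On the other hand the module is a product of fields $L_a$, with $\sum[L_a:L]=d$, on which $G$ acts by roots of unity. The number of roots of unity in $L_a$ is at most $c_L^{[L_a:L]}$, for a constant $c_L$ depending only on $L$. Hence $|D_x|^{1/3}\ll c_L^{\,d}$. \qed

\begin{remark}
The constant $C$ is ineffective, because of the use of ultraproducts and of Siegel's theorem. Since the length $n$ of a relation is fixed, Theorem \ref{main} does not decide whether the trace of $\kappa(x)$ to $K$, or any other prescribed $\chi$-component, is non-zero. We have also not treated primes $p$ dividing the level.
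\end{remark}

\begin{thebibliography}{99}

\bibitem{BDLP} M. Bertolini, H. Darmon, D. Lilienfeldt, K. Prasanna, {\it Generalised Heegner cycles and the complex Abel--Jacobi map}, Math. Z. 298 (2021).

\bibitem{BDP} M. Bertolini, H. Darmon, K. Prasanna, {\it Generalized Heegner cycles and $p$-adic Rankin $L$-series}, Duke Math. J. 162 (2013), 1033--1148.

\bibitem{BO} P. Berthelot, A. Ogus, {\it $F$-isocrystals and de Rham cohomology I}, Invent. Math. 72 (1983).

\bibitem{char} A. Buium, {\it Differential characters of abelian varieties over $p$-adic fields}, Invent. Math. 122 (1995), 309--340.

\bibitem{eigen} A. Buium, {\it Differential eigenforms}, J. Number Theory 128 (2008), 979--1010.

\bibitem{modp} A. Buium, {\it Differential modular forms attached to newforms mod $p$}, J. Number Theory 155 (2015), 111--128.

\bibitem{BP1} A. Buium, B. Poonen, {\it Independence of points on elliptic curves arising from special points on modular and Shimura curves, I: global results}, Duke Math. J. 147 (2009).

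\bibitem{BP2} A. Buium, B. Poonen, {\it Independence of points on elliptic curves arising from special points on modular and Shimura curves, II: local results}, Compositio Math. 145 (2009).

\bibitem{Bur} A. Burungale, {\it On the non-triviality of the $p$-adic Abel--Jacobi image of generalised Heegner cycles modulo $p$}, I and II, arXiv:1410.0300 and arXiv:1504.02342.

\bibitem{CH} F. Castella, M.-L. Hsieh, {\it Heegner cycles and $p$-adic $L$-functions}, Math. Ann. 370 (2018).

\bibitem{Chai} C.-L. Chai, {\it Families of ordinary abelian varieties: canonical coordinates, $p$-adic monodromy, Tate-linear subvarieties and Hecke orbits}, preprint, 2003.

\bibitem{CCL} R. Cluckers, G. Comte, F. Loeser, {\it Non-archimedean Yomdin--Gromov parametrizations and points of bounded height}, Forum Math. Pi 3 (2015), e5.

\bibitem{Coleman} R. Coleman, {\it A $p$-adic Shimura isomorphism and $p$-adic periods of modular forms}, Contemp. Math. 165 (1994).

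\bibitem{DvdD} J. Denef, L. van den Dries, {\it $p$-adic and real subanalytic sets}, Ann. of Math. 128 (1988), 79--138.

\bibitem{Faltings} G. Faltings, {\it Crystalline cohomology and $p$-adic Galois representations}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.

\bibitem{Gross} B. Gross, {\it On canonical and quasi-canonical liftings}, Invent. Math. 84 (1986).

\bibitem{Hida} H. Hida, {\it The Iwasawa $\mu$-invariant of $p$-adic Hecke $L$-functions}, Ann. of Math. 172 (2010).

\bibitem{Howe} S. Howe, {\it A unipotent circle action on $p$-adic modular forms}, Trans. Amer. Math. Soc. Ser. B 7 (2020).

\bibitem{Katz76} N. Katz, {\it $p$-adic interpolation of real analytic Eisenstein series}, Ann. of Math. 104 (1976).

\bibitem{KatzST} N. Katz, {\it Serre--Tate local moduli}, in: Lecture Notes in Math. 868, Springer, 1981.

\bibitem{Kuhne} L. K\"uhne, {\it Intersections of class fields}, Acta Arith. 198 (2021).

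\bibitem{Lil} D. Lilienfeldt, {\it Heegner cycles in Griffiths groups of Kuga--Sato varieties}, arXiv:2107.06731.

\bibitem{Nek92} J. Nekov\'a\v{r}, {\it Kolyvagin's method for Chow groups of Kuga--Sato varieties}, Invent. Math. 107 (1992).

\bibitem{Nek00} J. Nekov\'a\v{r}, {\it $p$-adic Abel--Jacobi maps and $p$-adic heights}, in: The arithmetic and geometry of algebraic cycles, CRM Proc. Lecture Notes 24 (2000), 367--379.

\bibitem{NS} J. Nekov\'a\v{r}, N. Schappacher, {\it On the asymptotic behaviour of Heegner points}, Turkish J. Math. 23 (1999).

\bibitem{Pila} J. Pila, {\it Modular Ax--Lindemann--Weierstrass with derivatives}, Notre Dame J. Formal Logic 54 (2013), 553--565.

\bibitem{PT} J. Pila, J. Tsimerman, {\it Independence of CM points in elliptic curves}, arXiv:1907.02737.

\bibitem{PZ} J. Pila, U. Zannier, {\it Rational points in periodic analytic sets and the Manin--Mumford conjecture}, Rend. Lincei Mat. Appl. 19 (2008).

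\bibitem{RS} M. Rosen, J. Silverman, {\it On the independence of Heegner points associated to distinct quadratic imaginary fields}, J. Number Theory 127 (2007).

\bibitem{Schoen} C. Schoen, {\it Complex multiplication cycles on elliptic modular threefolds}, Duke Math. J. 53 (1986).

\bibitem{Zarhin} Yu. Zarhin, {\it Abelian varieties over fields of finite characteristic}, Cent. Eur. J. Math. 12 (2014).

\end{thebibliography}
\end{document}
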